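\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LQ}{\Lambda_{\rm QCD}}
\newcommand{\as}{\alpha_s}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Renormalon subtraction with general UV singularities:\\ Optimal rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier-transform and dual-space methods approximate a renormalon-subtracted Wilson coefficient from its first $N$ perturbative coefficients. Their resummation formulas treat only UV renormalons that are poles. We give a formula which needs neither the normalization nor the type of any UV singularity. When the IR renormalons form an infinite sequence of poles, we prove that its error is at most $\exp[-(\kappa+o(1))N^{2/3}]$, with $\kappa$ in closed form, and that no method has a larger $\kappa$ on the same class. The known rate of the optimal conformal mapping is $\exp(-cN^{1/2})$. The result extends to finitely many IR branch points of known shape, and the error bound extends to a beta function of any loop order. When all renormalons are poles, we determine the optimal geometric rate and give a formula that attains it.
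\end{abstract}

\section{Introduction}

In the operator-product-expansion (OPE), a non-perturbative matrix element has a meaning only after the IR renormalons have been separated from the Wilson coefficients \cite{Beneke}. The usual convention is the principal value (PV) of the Borel integral. This definition involves all orders of perturbation theory, whereas only finitely many are ever known. One therefore needs a way to approximate the PV from $N$ coefficients, and an estimate of the error.

Hayashi, Sumino and Takaura proposed to do this by a Fourier transform (FTRS method) \cite{HST1,HST2}. The transform supplies a multiplier whose zeros cancel many IR renormalons at once, without their normalizations. Hayashi \cite{Hayashi} observed numerically that the method approaches the PV in three one-loop models, and gave a resummation formula for a UV renormalon which is a simple pole. The rate of convergence was not determined there, and general UV singularities were left open. The later dual-space (DSRS) method \cite{DSRS} resums a whole sequence of UV renormalons, again for simple poles and one-loop running. The restriction matters, because the UV renormalons of QCD are branch points \cite{BBK}, and a singularity which is not cancelled makes the expansion diverge (App.~G of ref.~\cite{HST2}).

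Branch points can be treated by the conformal mapping of the doubly cut Borel plane \cite{CF1}. Its convergence was established in refs.~\cite{CF2,Caprini}. The terms decrease as $\exp(-c\sqrt N)$, and a fixed softening factor changes only a power of $N$. Costin and Dunne \cite{CD} proved that re-expansion in the uniformizing variable is optimal if only a Riemann surface and a growth bound are given. A faster method has to use more information, such as the form of the IR renormalons, on which the FTRS method is based.

In this paper we find how fast the convergence can be with that information. We study three classes of Borel transforms.
\begin{itemize}
\item[(A)] All renormalons are poles. This covers the three models of ref.~\cite{Hayashi} and the large-$\beta_0$ Adler function. We obtain the optimal geometric rate (Theorem~\ref{th1}).
\item[(B)] The IR renormalons are poles and the UV singularities are of unknown type. We obtain a resummation formula with the optimal rate $\exp(-\kappa N^{2/3})$, including the constant $\kappa$ (Theorem~\ref{th2}). This is the main result.
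\item[(C)] In addition, finitely many IR renormalons are branch points of known shape. The optimal rate is the same (Theorem~\ref{th3}).
\end{itemize}
Optimality refers to the worst case over the class, and to all methods, linear or not. The error bounds in (B) and (C) also hold beyond one loop (Theorem~\ref{th4}).

Several ingredients are known. The mapping of the UV cut alone is due to refs.~\cite{Mueller,ANR} and singularity softening to ref.~\cite{SS}. Blaschke factors are used to remove poles from form factors \cite{BGL}. The new step is to let the multiplier depend on $N$, with about $N^{2/3}$ zeros distributed in a specific way. We were guided to this distribution by the theory of constrained equilibrium measures \cite{Rakhmanov,BK}, although no theorem from that theory is needed.

Sec.~\ref{sec2} fixes the notation and reviews subtraction with a fixed multiplier. Secs.~\ref{sec31}, \ref{sec32} and \ref{sec33} treat the three classes. Sec.~\ref{sec4} summarizes the results and their limitations.

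\section{Brief review of renormalon subtraction}
\label{sec2}

\subsubsection*{PV prescription and the optimal error}

Consider a Wilson coefficient and its Borel transform,
\be
[X(Q)]_{\rm PT}=\sum_{n=0}^\infty c_n\as(Q)^{n+1},\qquad
B(u)=\sum_{n=0}^\infty\frac{c_n}{n!}\Big(\frac{u}{b_0}\Big)^n ,
\ee
with real $c_n$. Until the last part of Sec.~\ref{sec33} the running is at one loop:
\be
\frac1{b_0\as(Q)}=L=\log(Q^2/\LQ^2)>0 .
\ee
An overall exponential in $B$, such as $e^{5u/3}$ in the $\overline{\rm MS}$ scheme, is understood to be absorbed into the scale. The PV and the ambiguity are the real and imaginary parts of
\be
X_+=\frac1{b_0}\int_{C_+}du\,e^{-Lu}B(u)=X_{\rm PV}+i\,\delta X .
\label{Xplus}
\ee
The contour $C_+$ passes above the positive axis, and we take it to be a ray with $0<\arg u<\pi/2$. For an approximation $B_N$ built from $c_0,\dots,c_{N-1}$, we denote the corresponding integral by $X_+^{(N)}$.

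The smallest error that can be guaranteed on a class $\mathcal B$ of Borel transforms is
\be
\epsilon_N(\mathcal B)=\inf_\Psi\,\sup_{B\in\mathcal B}\big|X_{\rm PV}-\Psi(c_0,\dots,c_{N-1})\big| ,
\ee
where $\Psi$ is an arbitrary function. Our lower bounds use two observations. First,
\be
\pm B\in\mathcal B,\quad B=O(u^N)\quad\Longrightarrow\quad \epsilon_N(\mathcal B)\ge|X_{\rm PV}| ,
\label{fool}
\ee
because $B$ and $-B$ give the same input to $\Psi$. Second, for fixed non-real $g$ there is $c>0$ such that
\be
\max\big(|\re Z|,|\re gZ|\big)\ge c|Z|\qquad\text{for all } Z\in\mathbb C .
\label{phase}
\ee
The same is true of imaginary parts, so every lower bound below also holds for $\delta X$.

Throughout, $c$ and $C$ are positive constants which may change from line to line. They depend on $L$ and on the parameters of the class, but not on $N$, on $B$, or on the overall bound $K$ introduced below. We write $A\asymp A'$ for $c\le A/A'\le C$. All estimates are for sufficiently large $N$.

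\subsubsection*{Subtraction with a fixed multiplier}

The operator $\hat H=-\beta(\as)\,\partial/\partial\as=-d/dL$ acts on $B$ as multiplication by $u$. The FTRS and DSRS methods truncate the series $F(\hat H)[X]_{\rm PT}$ and then undo the multiplication. Their multipliers are, respectively,
\be
F(u)=-\sin\big(\pi a(u+u')\big)\,\Gamma\big(2a(u+u')+2\big),\qquad
F(u)=\frac1{\Gamma(-a(u+u'))} .
\ee
UV poles are removed by a further factor $z+u$ \cite{Hayashi} or $1/\Gamma(a(u+\bar u))$ \cite{DSRS}.

For later comparison, take the DSRS multiplier with its UV factor and $a=\bar u=-u'=1$. Then $F=\sin(\pi u)/(\pi u)$. If $FB=\sum_n\tilde b_nu^n$, the $n$-th term of the expansion of $b_0X_+$ is
\be
\tilde b_n\int_{C_+}du\,e^{-Lu}\frac{u^n}{F(u)}
=-2\pi i\,\tilde b_n\,(n+1)!\sum_{k=0}^\infty\frac1{[L-i\pi(2k+1)]^{n+2}} .
\label{fixed}
\ee
The term $k=0$ dominates at large $n$. For $X=\as$ we have $|\tilde b_n|=\pi^n/(n+1)!$ at even $n$, so the terms decrease as $|L/\pi-i|^{-n}$. For $B=(1+u)^{-\gamma}$ with non-integer $\gamma$, the series $\sum\tilde b_nu^n$ has radius of convergence one, and the terms are unbounded. The zeros of $F$ cannot cancel a branch point.

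\section{Analyses of three classes of Borel transforms}
\label{sec3}

The IR renormalons are located at $u_j=u_1+(j-1)h$, $j=1,2,\dots$, with $u_1,h>0$. Poles at these points have order at most $m\ge1$. The rates will be expressed through
\be
\sigma=\frac{\pi m}{h},\qquad s=\frac L\sigma-i,\qquad \chi=\operatorname{arsinh}s ,
\label{chi}
\ee
where $\re\chi>0$ and $-\pi/2<\im\chi<0$.

\subsection{Class 1: IR and UV poles}
\label{sec31}

\subsubsection*{Resummation formula}

Let $S(u)=\sin^m[\pi(u-u_1)/h]$ and fix $q\ge0$. The class $\mathcal B_1$ consists of those $B$, regular at the origin, for which $f=SB$ is entire and
\be
|f(u)|\le K(1+|u|)^q\,e^{\sigma|\im u|} .
\label{class1}
\ee
The models of ref.~\cite{Hayashi}, namely $B=1$, $1/[(1-u)(2-u)]$ and $1/(1-u^2)$, have $m=h=1$ and $q=0$. The large-$\beta_0$ Adler function \cite{Beneke} has $m=2$, $h=1$ and $q=0$.

Up to a constant factor, the series $S(\hat H)[X]_{\rm PT}$ is
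\be
\hat f(p)=\sum_{n=0}^\infty\frac{f^{(n)}(0)}{\sigma^np^{n+1}},\qquad p=\frac1{\sigma b_0\as}.
\ee
We re-expand it before truncating:
\be
\frac{\omega^{-1}+\omega}2\,\hat f(p)=\sum_{n=0}^\infty a_n\omega^n,\qquad p=\frac{\omega^{-1}-\omega}2 .
\label{an}
\ee
The coefficient $a_n$ depends only on $c_0,\dots,c_n$. Since
\be
\sigma\int_0^\infty du\,e^{-\sigma pu}J_n(\sigma u)=\frac{\omega^n}{\sqrt{1+p^2}},
\label{bessel}
\ee
eq.~\eqref{an} amounts to the classical Neumann expansion of $f$ in Bessel functions \cite{Watson}. We define
\be
B_N(u)=\frac1{S(u)}\sum_{n=0}^{N-1}a_nJ_n(\sigma u).
\label{BN1}
\ee

\begin{theorem}\label{th1}
For every $L>0$ and $B\in\mathcal B_1$, eq.~\eqref{BN1} gives
\be
|X_+-X_+^{(N)}|\le CK\,N^{2q+2}\,e^{-N\re\chi}.
\ee
Conversely, $\epsilon_N(\mathcal B_1)\ge cK\,e^{-N\re\chi}$.
\end{theorem}

We have $e^{\re\chi}>\cosh\re\chi\ge|s|$. The rate is thus strictly better than the rate $|s|^{-N}$ found from eq.~\eqref{fixed}. At large $Q$ the gain approaches a factor of two per order.

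\subsubsection*{Proof of Theorem \ref{th1}}

The function $\hat f(p)$ equals $\sigma\int du\,e^{-\sigma pu}f(u)$. Rotating the ray of integration continues it to all $p\notin[-i,i]$. If $p$ is at distance $\Delta$ from this segment, there is a direction $\vartheta$ with $\re(pe^{i\vartheta})-|\sin\vartheta|=\Delta$. Eq.~\eqref{class1} then gives $|\hat f(p)|\le CK(\Delta^{-1}+\Delta^{-q-1})$. The complement of the segment corresponds to $|\omega|<1$, and $\Delta\ge(1-|\omega|)^2/2$. Cauchy's estimate on $|\omega|=1-1/(n+2)$ yields
\be
|a_n|\le CK(n+1)^{2q+2}.
\label{anbound}
\ee

For $\im u>0$ we have
\be
\frac1{S(u)}=\sum_{k=0}^\infty A_k\,e^{i\sigma(1+2k/m)u},\qquad |A_k|=2^m\binom{k+m-1}{k}.
\ee
The absolute values of the terms sum to $\sinh^{-m}(\pi\im u/h)$. Since $f-SB_N=O(u^N)$, we may integrate term by term along $C_+$ when $N\ge m$. With $s_k=\sinh\chi_k=s-2ik/m$, eqs.~\eqref{an} and \eqref{bessel} give
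\be
b_0\big(X_+-X_+^{(N)}\big)=\sum_{k=0}^\infty\frac{A_k}{\sigma\cosh\chi_k}\sum_{n\ge N}a_ne^{-n\chi_k}.
\ee
The identity $2\cosh\re\chi_k=|s_k+i|+|s_k-i|$ shows that $\re\chi_k$ increases strictly with $k$. Also $\sum_k|A_ke^{-m\chi_k}/\cosh\chi_k|$ converges, its terms being $O(k^{-2})$. Together with eq.~\eqref{anbound} this proves the upper bound.

For the lower bound take $B=KJ_n(\sigma u)/S(u)$ with $n=N+m$ or $N+m+1$. Both functions are $O(u^N)$, and they lie in $\mathcal B_1$ because $|J_n(x)|\le e^{|\im x|}$. The same expansion gives
\be
b_0X_+=\frac{KA_0}{\sigma\cosh\chi}\,e^{-n\chi}\,(1+o(1)).
\ee
As $e^{-\chi}$ is not real, eqs.~\eqref{fool} and \eqref{phase} complete the proof. \qed

\subsection{Class 2: IR poles and general UV singularities}
\label{sec32}

\subsubsection*{Resummation formula}

We now assume only that the UV singularities lie on $(-\infty,-z]$, with $z>0$. The cut plane $\Omega=\mathbb C\setminus(-\infty,-z]$ is mapped to the unit disc by
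\be
w(u)=\frac{y-\sqrt z}{y+\sqrt z},\qquad y=\sqrt{u+z}.
\ee
We write $y_j,w_j$ for the values at $u_j$, and we shall use
\be
1-|w|^2=\frac{4\sqrt z\,\re y}{|y+\sqrt z|^2},\qquad
w-w'=\frac{2\sqrt z\,(u-u')}{(y+y')(y+\sqrt z)(y'+\sqrt z)} .
\label{wfacts}
\ee
In particular, $1-|w|\asymp|u+z|^{-1/2}$ for $\re u\ge0$.

Fix $0<\nu<2$ and let $d(u)=\min_j|u-u_j|$. The class $\mathcal B_2$ consists of those $B$ which are meromorphic in $\Omega$ and satisfy
\be
|B(u)|\le K\exp\big[(1-|w|)^{-\nu}\big]\,\max\big(1,d(u)^{-m}\big).
\label{class2}
\ee
By eq.~\eqref{wfacts}, the exponential dominates every power of $|u|$ and every inverse power of the distance to the cut. The class therefore admits UV poles, algebraic and logarithmic branch points, and infinite superpositions of them.

At order $N$ we define
\be
R=\Big(\frac{2N\sqrt z}{\sigma}\Big)^{2/3},\qquad
\eta(x)=x-\frac{(x-1)_+^{3/2}}{\sqrt x},\qquad
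M_j=\Big\lfloor\frac{mR}h\,\eta\Big(\frac{jh}R\Big)\Big\rfloor ,
\label{nodes}
\ee
where $x_+=\max(x,0)$ and $M_0=0$, and we set $m_j=M_j-M_{j-1}$. For $x>1$ one has $\eta'=1-(1-\frac3{4x^2}-\frac1{4x^3})^{1/2}$. Hence $0\le\eta'\le1$ everywhere, and $\eta(\infty)=3/2$. It follows that
\be
0\le m_j\le m,\qquad m_j=m\quad(jh\le R),\qquad \sum_jm_j\le\frac{3mR}{2h}.
\label{mj}
\ee
Our multiplier is the finite product
\be
F_N=\prod_j\zeta_j^{\,m_j},\qquad \zeta_j=\frac{y_j-y}{y_j+y}=\frac{w_j-w}{1-w_jw}.
\ee
It obeys $|F_N|\le1$ in $\Omega$. It cancels all IR poles up to $u\approx R$ and a decreasing fraction of the later ones. The resummation formula is
\be
F_NB=\sum_{n=0}^\infty g_nw^n,\qquad
B_N=\mathcal R_NB\equiv\frac1{F_N}\sum_{n=0}^{N-1}g_nw^n .
\label{BN2}
\ee
Only $c_0,\dots,c_{N-1}$ and $z,u_1,h,m$ enter $B_N$.

\begin{theorem}\label{th2}
Let
\be
\kappa=3\,(4\sigma z)^{1/3}\,\re\sinh(\chi/3)>0 .
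\label{kappa}
\ee
For every $L>0$ and $B\in\mathcal B_2$, eq.~\eqref{BN2} gives
\be
|X_+-X_+^{(N)}|\le K\exp\big[-\kappa N^{2/3}+CN^{\nu/(1+\nu)}\big].
\label{upper}
\ee
Conversely, $\epsilon_N(\mathcal B_2)\ge cK\,N^{1/3}\exp[-\kappa N^{2/3}]$.
\end{theorem}

Since $\nu/(1+\nu)<2/3$, the two exponents agree to leading order. For $L\to\infty$ we have $\kappa\sim3(zL)^{1/3}$. This is the saddle-point exponent of $\int du\,e^{-Lu}w^N$, which governs a series with no IR renormalons at all.

Like the FTRS result, $X_+^{(N)}$ is a one-parameter integral over the running coupling, here of the type introduced in ref.~\cite{Neubert}. The function $B_N$ is rational in $y$ and bounded on the cut, so
\be
B_N(u)=B_N(\infty)+\sum_j\sum_{l=1}^{m_j}\frac{\rho_{jl}}{(u_j-u)^l}+\int_z^\infty\frac{\rho(p)\,dp}{p+u},
\ee
with constants $\rho_{jl}$ and $\rho(p)=-\frac1\pi\im B_N(-p+i0)$. The integrals of $e^{-Lu}/(p-u)$ and $e^{-Lu}/(p+u)$ along $C_+$ equal $\int_0^1dx\,x^{p-1}/(L+\log x-i0)$ and $\int_1^\infty dx\,x^{-p-1}/(L+\log x)$. Higher poles follow by differentiating in $p$. Thus
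\begin{align}
X^{(N)}_{\rm PV}&=B_N(\infty)\,\as(Q)+\int_{0,\rm PV}^\infty\frac{d\tau^2}{\tau^2}\,W_N(\tau^2/Q^2)\,\as(\tau),\\
\delta X^{(N)}&=\frac\pi{b_0}\,W_N(\LQ^2/Q^2),
\end{align}
where $W_N(x)=\sum_{j,l}\rho_{jl}\,x^{u_j}(-\log x)^{l-1}/(l-1)!$ for $x<1$, and $W_N(x)=\int_z^\infty dp\,\rho(p)\,x^{-p}$ for $x>1$. At every order the subtracted part contains only the powers $(\LQ^2/Q^2)^{u_j}$ allowed by the OPE, with logarithms if $m>1$.

\subsubsection*{Large-order behavior of the multiplier}

Both bounds are controlled by the function $T_N=w^N/F_N$. We use the variable $\xi=(u+z)/R$ and, with principal branches,
\be
\phi(\xi)=i\xi-\xi^{-1/2}(1-\xi)^{3/2}\qquad(\im\xi>0).
\ee
Estimates in the lower half-plane follow by complex conjugation.

\begin{lemma}\label{lem1}
\textup{(a)} For each $\varepsilon>0$, in the region $\im\xi>0$, $|\xi|\ge\varepsilon$,
\be
T_N=e^{\sigma R\phi(\xi)+E_N(\xi)},\qquad |E_N(\xi)|\le C_\varepsilon\log\frac{2\pi}{\arg\xi},
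\ee
with $E_N$ holomorphic.

\noindent\textup{(b)} $|T_N(u)|\le C(1+|u|)^C\max(1,d(u)^{-m})$ throughout $\Omega$.

\noindent\textup{(c)} $|1/T_N(u)|\le|u|^C$ if $|u-u_j|\le h/2$ for some $j>R/h$.
\end{lemma}

\begin{proof}
(a) Let $\mathcal N(x)$ be the sum of the $m_j$ with $u_j+z\le Rx$. Eq.~\eqref{nodes} and $0\le\eta'\le1$ give $|\mathcal N(x)-\sigma R\,\eta(x)/\pi|\le C$ for all $x>0$. Since
\be
\frac{d}{dx}\log\frac{\sqrt x-\sqrt\xi}{\sqrt x+\sqrt\xi}=\frac{\sqrt\xi}{\sqrt x\,(x-\xi)},
\qquad\text{we have}\qquad
\log F_N=-\sqrt\xi\int_0^\infty\frac{\mathcal N(x)\,dx}{\sqrt x\,(x-\xi)} .
\ee
The function $-\sqrt{-\xi}+[1-(1-\xi)^{3/2}]/\xi$ is bounded and holomorphic off $[0,\infty)$, and it vanishes at infinity. Its imaginary part at $x+i0$ is $\eta(x)/\sqrt x$. Its dispersion relation therefore reads
\be
\frac{\sqrt\xi}\pi\int_0^\infty\frac{\eta(x)\,dx}{\sqrt x\,(x-\xi)}=\phi(\xi)+\xi^{-1/2}\equiv P(\xi).
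\ee
Using $\int_0^\infty dx\,x^{-1/2}|x-e^{i\vartheta}|^{-1}\le C\log(2\pi/\vartheta)$ for $0<\vartheta\le\pi$, we obtain
\be
|\log F_N+\sigma RP(\xi)|\le C\log(2\pi/\arg\xi)
\label{logF}
\ee
in the whole upper half-plane. For $|\xi|\ge\varepsilon$, the choice of $R$ gives
\be
N\log w=-2N\operatorname{artanh}(\sqrt z/y)=-\sigma R\,\xi^{-1/2}+O(1).
\ee
This proves (a).

(b) The function $V=N\log|w|+\sigma R\re P$ is harmonic and bounded above in the upper half-plane. It vanishes for $\xi<0$. For $\xi>0$,
\be
\re P\le\min\big(\xi^{-1/2},\tfrac32\xi^{1/2}\big),\qquad
N\log|w|\le-\sigma R\min\big(\xi^{-1/2},\tfrac Rz\xi^{1/2}\big).
\ee
Once $R\ge3z/2$, the maximum principle gives $V\le0$. By eq.~\eqref{logF},
\be
\log|T_N(u)|\le C\log\big(2\pi/|\arg(u+z)|\big).
\label{Tangle}
\ee
This proves (b) for $|\arg(u+z)|\ge\pi/4$.

For the other points, average over the circle $|u'-u|=r$ with $r=\min(1,|u+z|/2)$. By Jensen's formula the mean of $\log|\im u'|$ is at least $\log(r/2)$. Hence
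\be
\text{mean of }\ \log\big(2\pi/|\arg(u'+z)|\big)\ \le\ C+\log(1+|u|).
\label{mean}
\ee
The function $T_N(u')\prod_{|u_j-u|\le1}(u'-u_j)^m$ is holomorphic in the disc, so the logarithm of its modulus at the center is at most its mean. Eqs.~\eqref{Tangle} and \eqref{mean} now give (b).

(c) We have $\re\phi=0$ on $[1,\infty)$, and $\phi'$ is bounded for $|\xi|\ge1/2$. Hence $|\sigma R\re\phi|\le C$ on the unit circle around $u$. Since $1/T_N$ is holomorphic in that disc, the same averaging with (a) and eq.~\eqref{mean} gives (c).
\end{proof}

\subsubsection*{Evaluation of the Borel integral}

By Lemma~\ref{lem1}(a), $e^{-Lu}T_N=e^{Lz}\,e^{\sigma R\psi+E_N}$, where
\be
\psi(\xi)=-\xi\,(s+t^3),\qquad t=\xi^{-1/2}(1-\xi)^{1/2}.
\ee
The upper half of the $\xi$ plane corresponds to the open fourth quadrant of $t$, and $\xi=1/(1+t^2)$. Differentiation gives
\be
\psi'=\tfrac12(t^3+3t)-s,\qquad \xi^2\psi''=-\tfrac34\,(t+t^{-1}).
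\label{psider}
\ee
There is a saddle point at $t_0=2\sinh(\chi/3)$, which lies in the fourth quadrant. At this point
\be
\xi_0=\frac{\cosh(\chi/3)}{\cosh\chi},\qquad \psi(\xi_0)=-\tfrac32t_0,\qquad \sigma R\re\psi(\xi_0)=-\kappa N^{2/3}.
\ee
Both $\cosh(\chi/3)$ and $\cosh\chi$ lie in the fourth quadrant, and $\cosh^2\chi=1+s^2$ has positive real part. Hence $\theta=\arg\xi_0$ satisfies $0<\theta<\pi/4$.

We deform $C_+$ to the contour $\mathcal C$ which follows the ray $\arg u=\pi/4$ until it meets the ray $\arg(u+z)=\theta$, and then follows the latter. This contour does not depend on $N$. On it $|\zeta_j|\ge c$ uniformly in $j$, so eq.~\eqref{mj} gives
\be
|1/F_N|\le e^{CR}\qquad\text{on }\mathcal C .
\label{Fcrude}
\ee

\begin{lemma}\label{lem2}
For each fixed $q\ge0$,
\be
\int_{\mathcal C}|du|\,(1+|u|)^q\,|e^{-Lu}T_N|\le N^Ce^{-\kappa N^{2/3}} .
\label{absint}
\ee
There are numbers $Z_N$ with $|Z_N|\asymp N^{1/3}e^{-\kappa N^{2/3}}$ such that, for each fixed $g$ bounded and holomorphic in $\im\xi>0$,
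\be
\int_{\mathcal C}du\,e^{-Lu}\,T_N\,g(\xi)=Z_N\,\big(g(\xi_0)+o(1)\big).
\label{saddle}
\ee
\end{lemma}

\begin{proof}
On the part of $\mathcal C$ with $|\xi|\le\varepsilon$, eqs.~\eqref{wfacts} and \eqref{Fcrude} give $|T_N|\le\exp(CR-cR/\sqrt\varepsilon)$. We fix $\varepsilon$ so small that this is below $e^{-2\kappa N^{2/3}}$.

On the rest of $\mathcal C$ write $\xi=x\xi_0$ with $x>0$. There $E_N$ is bounded uniformly in $N$. Since $\re t>0$, eq.~\eqref{psider} shows that $\re\psi(x\xi_0)$ has a negative second derivative in $x$. Therefore
\be
\re[\psi(x\xi_0)-\psi(\xi_0)]\le-c\min\big(|x-1|,|x-1|^2\big),
\ee
which proves eq.~\eqref{absint}. By Cauchy's estimate, $E_N'$ is uniformly bounded near $\xi_0$. Rescale $x-1$ by $\sqrt{\sigma R}$. Dominated convergence gives eq.~\eqref{saddle} with
\[
Z_N=R\,\xi_0\,e^{Lz+\sigma R\psi(\xi_0)+E_N(\xi_0)}\Big(\frac{2\pi}{-\sigma R\,\xi_0^2\psi''(\xi_0)}\Big)^{1/2}.\qedhere
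\]
\end{proof}

\subsubsection*{Proof of Theorem \ref{th2}}

We regard all functions as functions on the unit disc, with integration variable $v$. The symbol $\mathcal E_N$ stands for $\exp[CN^{\nu/(1+\nu)}]$. It absorbs powers of $N$.

Let $r_j=w(u_j+h/2)$ and $j_*=\lceil N^{2/(1+\nu)}\rceil$. Let $\gamma$ consist of the circle $|v|=r_{j_*}$, taken counterclockwise, and the images of the circles $|u-u_j|=h/2$ with $R/h<j\le j_*$, taken clockwise. The small circles surround all the poles of $F_NB$ inside the large one. Hence, for $w$ inside the large circle and outside the small ones, only the residues at $v=w$ and $v=0$ contribute to the following integral, and
\be
B(w)-B_N(w)=\frac{T_N(w)}{2\pi i}\int_\gamma\frac{B(v)}{T_N(v)}\,\frac{dv}{v-w}.
\label{remainder}
\ee

We claim that
\be
\int_\gamma|dv|\,|B/T_N|\le K\mathcal E_N .
\label{gammabound}
\ee
On a circle $|v|=r_j$, the distance to every $w_{j'}$ is at least $cj^{-3/2}$. By eq.~\eqref{wfacts}, $d(u)\ge cj^{-3/2}$ there. We also have $1-r_{j_*}\asymp N^{-1/(1+\nu)}$. On the large circle, therefore, $|B|\le K\mathcal E_N$ and $|1/T_N|\le r_{j_*}^{-N}\le\mathcal E_N$. On each of the at most $j_*$ small circles, $|B|\le K\mathcal E_N$ by eq.~\eqref{class2} and $|1/T_N|\le N^C$ by Lemma~\ref{lem1}(c). This proves eq.~\eqref{gammabound}.

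Let $A$ be a large constant, and take $u\in\mathcal C$ with $|u|\le AR$. Then $1-|w|\ge cN^{-1/3}$, which is much larger than $1-r_{j_*}$ because $\nu<2$. Moreover, $u$ is at distance at least one from the small circles. By eq.~\eqref{wfacts}, $|v-w|\ge N^{-C}$ on $\gamma$, and eq.~\eqref{remainder} gives
\be
|B-B_N|\le K\mathcal E_N|T_N| .
\ee
By eq.~\eqref{absint}, this part of the Borel integral obeys eq.~\eqref{upper}.

For $u\in\mathcal C$ with $|u|>AR$ we bound $B$ and $B_N$ separately. Eq.~\eqref{class2} gives $|B|\le K\exp(C|u|^{\nu/2})$. The function $F_NB$ is holomorphic in $|v|\le r_{\lfloor R/h\rfloor}$, and Cauchy's estimate on this circle gives $|g_n|\le Ke^{CR}$ for $n<N$. By eq.~\eqref{Fcrude}, $|B_N|\le Ke^{CR}$ on $\mathcal C$, with $C$ independent of $A$. The tail of the integral is thus at most $Ke^{(C-LA/4)R}$, which is negligible for large $A$. This proves eq.~\eqref{upper}.

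For the lower bound take
\be
B=cK\,T_N\,g(\xi),\qquad g=1\quad\text{or}\quad g=\frac{1-\sqrt\xi}{1+\sqrt\xi}.
\ee
Both functions have real Taylor coefficients and are $O(u^N)$. By Lemma~\ref{lem1}(b) they lie in $\mathcal B_2$ for a small $c$ independent of $N$. The second $g$ is not real at $\xi_0$. Eqs.~\eqref{saddle}, \eqref{phase} and \eqref{fool} give the stated bound. \qed

\subsection{Class 3: IR branch points and general UV singularities}
\label{sec33}

\subsubsection*{Subtraction of IR branch points}

An anomalous dimension or a non-trivial Wilson coefficient turns an IR pole into a branch point. The OPE fixes its discontinuity up to the normalization \cite{Beneke}. We allow this for the first $n_b$ renormalons, where $n_b$ is any fixed number. The class $\mathcal B_3$ consists of the functions
\be
B=B^{(0)}+\sum_{j=1}^{n_b}\lambda_j\varphi_j,\qquad B^{(0)}\in\mathcal B_2,
\ee
with unknown real $\lambda_j$. Each $\varphi_j$ is a known function with the following properties.
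\begin{itemize}
\item It is holomorphic in $\Omega\setminus[u_j,\infty)$ and real on $(-z,u_j)$.
\item It is polynomially bounded in closed subsectors of $0<\arg u<\pi/2$.
\item Near $u_j$ it has continuous boundary values on the cut for $u>u_j$, and
\be
|\varphi_j(u)|\le C|u-u_j|^{-k},\qquad \im\varphi_j(u+i0)\sim(u-u_j)^{-\gamma_j}\quad(u\downarrow u_j),
\ee
for some integer $k\ge0$ and real $\gamma_j$.
\end{itemize}

Let $\Pi(w)=\prod_{j\le n_b}(w-w_j)^k$, and let $e_n[f]$ be the coefficient of $w^n$ in $\Pi F_Nf$. We determine $\hat\lambda_j$ from the linear equations
\be
\sum_{j=1}^{n_b}e_{N-l}[\varphi_j]\,\hat\lambda_j=e_{N-l}[B],\qquad l=1,\dots,n_b,
\label{system}
\ee
and set
\be
B_N=\mathcal R_N\Big(B-\sum_j\hat\lambda_j\varphi_j\Big)+\sum_j\hat\lambda_j\varphi_j .
\label{BN3}
\ee
Again only $c_0,\dots,c_{N-1}$ are used.

\begin{theorem}\label{th3}
Eq.~\eqref{system} has a unique solution for large $N$. For every $L>0$, uniformly in $B\in\mathcal B_3$,
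\be
|\hat\lambda_j-\lambda_j|\le Kw_j^N\,e^{o(N^{2/3})},\qquad
|X_+-X_+^{(N)}|\le K\,e^{-(\kappa+o(1))N^{2/3}} .
\ee
The constant $\kappa$ is optimal.
\end{theorem}

\begin{proof}
Optimality follows from $\mathcal B_2\subset\mathcal B_3$. Fix a small $\varepsilon>0$. Pushing the Cauchy contour to $|v|=w_j+\varepsilon$ gives
\be
e_{N-l}[\varphi_j]=\frac1\pi\int_{w_j}^{w_j+\varepsilon}\frac{dv}{v^{N-l+1}}\,\Pi F_N\im\varphi_j+O\big((w_j+\varepsilon)^{-N}\big).
\ee
On this interval, $\log|\zeta_{j'}|$ and its derivative are $O(j'^{-1/2})$ for $j'\ne j$. By eq.~\eqref{mj}, $\sum_{j'}m_{j'}\,j'^{-1/2}\le CN^{1/3}$. Hence
\be
F_N=D'_j\,(v-w_j)^m\exp\big[O\big(N^{1/3}(v-w_j)\big)\big],\qquad |D'_j|\ge e^{-CN^{1/3}},
\ee
with $D'_j$ independent of $v$. Substituting $v=w_j(1+x/N)$ and using dominated convergence, we find
\be
e_{N-l}[\varphi_j]=D_j\,\big(w_j^{\,l}+o(1)\big),\qquad |D_j|\ge w_j^{-N}e^{-CN^{1/3}},
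\ee
with $D_j$ independent of $l$. The Vandermonde matrix $(w_j^{\,l})$ is invertible, so eq.~\eqref{system} has a unique solution.

The differences $\hat\lambda_j-\lambda_j$ solve the same system with right-hand side
\be
e_{N-l}[B^{(0)}]=\frac1{2\pi i}\int_\gamma dv\,v^{l-1}\,\Pi\,\frac{B^{(0)}}{T_N}.
\ee
This is at most $K\mathcal E_N$ by eq.~\eqref{gammabound}, which proves the first estimate.

Next we show that
\be
|\varphi_j-\mathcal R_N\varphi_j|\le CN^{k+1}(1+|\varphi_j|)\,w_j^{-N}|T_N|\qquad\text{on }\mathcal C .
\label{phirem}
\ee
By Cauchy's estimate on $|v|=w_j(1-\frac1{n+2})$, the $n$-th coefficient of $F_N\varphi_j$ is at most $C(n+1)^kw_j^{-n}$. If $|w|\le w_j(1-1/N)$, summing the terms $n\ge N$ gives eq.~\eqref{phirem}. Otherwise $(|w|/w_j)^n\le C(|w|/w_j)^N$ for $0\le n<N$, and we bound $F_N\varphi_j$ and its Taylor polynomial separately.

Finally,
\be
B-B_N=\big(B^{(0)}-\mathcal R_NB^{(0)}\big)+\sum_j(\lambda_j-\hat\lambda_j)\big(\varphi_j-\mathcal R_N\varphi_j\big).
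\ee
The first term was estimated in Theorem~\ref{th2}. In the second, the factors $w_j^{\pm N}$ cancel and eq.~\eqref{absint} applies.
\end{proof}

\subsubsection*{Beta function beyond one loop}

Let $\beta(\as)=-b_0\as^2-b_1\as^3-\cdots$ be any real polynomial with $b_0>0$. Following refs.~\cite{BYZ,Grunberg,Cvetic}, we use the Borel transform conjugate to $\log Q^2$. It is defined by
\be
[X]_{\rm PT}=\sum_{n=0}^\infty\bar c_n\,\hat H^n\as,\qquad B(u)=\sum_{n=0}^\infty\bar c_nu^n .
\label{modB}
\ee
Since $\hat H^n\as=n!\,b_0^n\as^{n+1}+\cdots$, the coefficient $\bar c_n$ is determined by $c_0,\dots,c_n$. At one loop this is the previous $B$.

\begin{theorem}\label{th4}
There is a scale $Q_0$, depending only on $\beta$, with the following property. Put $L=\log(Q^2/Q_0^2)>0$, and suppose that $B$ of eq.~\eqref{modB} belongs to $\mathcal B_2$ or $\mathcal B_3$. Then the ordinary Borel sum of $[X]_{\rm PT}$ above the positive axis, continued from large $Q$, is
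\be
X_+=\frac1{b_0}\int_{\mathcal C}du\,e^{-Lu}\varrho(u)B(u),
\label{Xrho}
\ee
with $\varrho$ given by eq.~\eqref{rho} below. If $B$ is replaced by $B_N$, the upper bound of Theorem~\ref{th2} or \ref{th3}, respectively, holds.
\end{theorem}

A simple pole of $B$ gives an ambiguity proportional to $Q^{-2u_j}$ in eq.~\eqref{Xrho}. For $m=1$, our assumption on the IR poles is thus the pure-power form of the ambiguity used in refs.~\cite{HST2,DSRS}.

\begin{proof}
The function $Y=1/(b_0\as)$ obeys $dY/dL=1+O(1/Y)$. Choose $Q_0$ so that $Y(0)$ is large. In the sector $|\arg L|\le7\pi/8$ we have $|Y(0)+L|\ge c_*(Y(0)+|L|)$, with $c_*=\sin(\pi/16)$. Along a ray, $|Y-Y(0)-L|\le c_*|L|/2$ as long as $|Y|\ge c_*Y(0)/2$. These inequalities imply $|Y|\ge c_*Y(0)$, so the condition never fails. Hence $\as$ continues to the whole sector, with $|\as|\le C/(1+|L|)$ and $b_0L\as\to1$ at infinity.

Define
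\be
\varrho(u)=\frac{b_0}{2\pi i}\int dL\,e^{Lu}\,\as ,
\label{rho}
\ee
where the path runs upward along the boundary of the sector. For $|\arg u|\le\pi/4$ we have $|\varrho(u)|\le C\log(2+1/|u|)$. Cauchy's formula and $\hat H=-d/dL$ give
\be
\hat H^n\as=\frac1{b_0}\int_0^\infty du\,e^{-Lu}\,u^n\varrho(u).
\ee
The proofs of Theorems~\ref{th2} and \ref{th3} bounded the absolute value of the integrand on $\mathcal C$, uniformly near the origin. Inserting $\varrho$ changes only the constants. This gives the error bounds.

It remains to identify eq.~\eqref{Xrho} with the ordinary Borel sum. Rotating the contour within $0<\arg u<\pi/4$ continues the integral to $-3\pi/4<\arg L<\pi/2$. In closed subsectors at large $|L|$, Taylor's formula for $B$ gives
\be
\Big|X_+-\sum_{n<l}\bar c_n\hat H^n\as\Big|\le C^l\,l!\,|L|^{-l}\qquad(l\ge1).
\ee
Cauchy's estimate for the flow of $\beta$ gives $|\hat H^n\as|\le C^{n+1}n!$ on a fixed small disc of $\as$. The finite sum therefore differs from its Taylor polynomial of degree $l-1$ in $\as$ by at most $C^l\,l!\,|\as|^l$. Thus $X_+$ has the expansion $[X]_{\rm PT}$, with remainders $C^l\,l!\,|\as|^l$, in closed subsectors of $-\pi/2<\arg\as<3\pi/4$.

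Watson's theorem \cite{Hardy} states that a holomorphic function with such remainders in a sector of opening larger than $\pi$ equals the Borel sum along the bisector. We may apply it with any bisector between $0$ and $\pi/4$.
\end{proof}

\section{Conclusion and discussions}
\label{sec4}

We have given a resummation formula, eq.~\eqref{BN2}, for UV renormalons of general structure, which was the problem left open in ref.~\cite{Hayashi}. The only UV input is the position where the cut begins. As in the FTRS method, many IR renormalons are subtracted together without their normalizations, and the result is a PV integral over the running coupling.

At one loop the formula converges to the PV and to the ambiguity for all $Q>\LQ$. Theorems~\ref{th1}--\ref{th3} determine the optimal errors:
\begin{align}
\log\epsilon_N(\mathcal B_1)&\sim-N\re\chi,\\
\log\epsilon_N(\mathcal B_2)\sim\log\epsilon_N(\mathcal B_3)&\sim-3\,(4\sigma z)^{1/3}N^{2/3}\,\re\sinh(\chi/3),
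\end{align}
with $\sinh\chi=L/\sigma-i$. For poles, the first rate is better than that of the fixed multiplier in eq.~\eqref{fixed}. For UV branch points that expansion diverges, and the second rate improves the exponent $N^{1/2}$ of the conformal mapping to $N^{2/3}$.

The results have three limitations. First, they are statements about large $N$. We have made no numerical study and claim nothing about the few orders now known in QCD. Second, the gain over the conformal mapping comes from the assumed IR structure. Full QCD is expected to have infinitely many IR branch points, with several operators at each, and their shapes are known only perturbatively. That case is not covered. Third, beyond one loop we have proved the upper bound only, and the optimal constant there remains open.

\end{document}
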